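\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[2D NLS outside general non-trapping obstacles]{Scattering for 2D NLS outside general non-trapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The defocusing Schr\"odinger equation outside a planar obstacle is known to scatter in the energy space when the obstacle is star-shaped or almost star-shaped and the power is $p>4$. We treat arbitrary non-trapping obstacles and all $p\geq3$. Every solution whose energy is below a threshold scatters, however large its mass and its critical norm. At any energy, a solution scatters if and only if it tends weakly to zero. We deduce that all solutions scatter when the obstacle is star-shaped along a general Morawetz vector field, a class that includes spirals with any number of turns.
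\end{abstract}
\maketitle

\section{Introduction and Background}

Let $V\subset\R^2$ be the closure of a nonempty bounded open set with smooth boundary, such that $\Omega=\R^2\setminus V$ is connected. We study the long time behavior of the solutions to
\begin{equation}\label{nls}
i\partial_tu+\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u|_{\R\times\partial\Omega}=0,\qquad u(0)=u_0\in H^1_0(\Omega).
\end{equation}
The flow preserves the mass and the energy,
$$M=\int_\Omega|u|^2dx,\qquad E=\frac12\int_\Omega|\nabla u|^2dx+\frac1{p+1}\int_\Omega|u|^{p+1}dx.$$
The scaling
\begin{equation}\label{scaling}
u(t,x)\longrightarrow\lambda^{\frac2{p-1}}u(\lambda^2t,\lambda x)
\end{equation}
sends solutions outside $\lambda V$ to solutions outside $V$. The critical Sobolev index is $s_c=1-\frac2{p-1}$, so $p=3$ is mass critical. The invariant space-time Lebesgue norm is $L^a_{t,x}$, where
$$a=2(p-1).$$
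Let $\Delta_D$ be the Dirichlet Laplacian. We say that $u$ scatters as $t\to\pm\infty$ if $e^{-it\Delta_D}u(t)$ has a limit in $H^1_0$.

In 3D, large data scattering outside star-shaped obstacles was proved by Planchon and Vega \cite{PV09} for $p=3$ and by Ivanovici and Planchon \cite{IP} for $3\le p<5$. Killip, Visan and Zhang \cite{KVZ} reached $p=5$ for strictly convex obstacles. Lafontaine and Shakarov \cite{LS} allow other shapes at the price of a damping term. One expects the non-trapping condition to be enough by itself. For the wave equation, this conjecture and the obstructions to it are discussed by Lafontaine and Laurent \cite{LL}.

In the whole plane the answer is the following. It is due to Nakanishi \cite{N} for $p>3$ (see also \cite{CGT,PV09}), and for $p=3$ it is Dodson's theorem \cite{Do} together with persistence of regularity.

\begin{theorem}[\cite{N,Do}]\label{flat}
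Let $p\ge3$ and $v_0\in H^1(\R^2)$. The solution of $i\partial_tv+\Delta v=|v|^{p-1}v$ in $\R^2$ with $v(0)=v_0$ is global, and
$$\|v\|_{L^\infty(\R;H^1)}+\|v\|_{L^4(\R;W^{1,4})}\le C(\|v_0\|_{H^1}).$$
\end{theorem}

For planar obstacles, Planchon and Vega \cite{PV12} proved scattering when $V$ is star-shaped and $p\ge5$. They applied a Morawetz multiplier to $u(x)u(y)$, since the bilaplacian of the distance has a good sign in four dimensions. Abou Shakra \cite{AS} used a product of four copies of $u$ and the Strichartz estimates of \cite{BSS}. She obtained scattering for $p>4$ and for the almost star-shaped obstacles defined by
\begin{equation}\label{AS}
(x_1,\epsilon x_2)\cdot n>0\quad\text{on }\partial V,\qquad\text{for some }0<\epsilon\le1.
\end{equation}
Here and below $n$ is the unit normal pointing into $\Omega$.

Our purpose is to work with general non-trapping obstacles, that is, those for which every generalized ray of geometric optics leaves any given ball. We use this assumption only through the estimates of Burq, G\'erard and Tzvetkov. Write $H^s_D$ for the domain of $(1-\Delta_D)^{s/2}$.

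\begin{theorem}[{\cite[Section 2]{BGT}}]\label{BGT}
Let $V$ be non-trapping and $\chi\in C_0^\infty(\R^2)$. Then
\begin{gather}
\|\chi(-\Delta_D-(\kappa+i\tau)^2)^{-1}\chi\|_{L^2\to H^1}\lesssim1,\qquad\kappa\in\R,\ 0<\tau\ll1,\label{res}\\
\Big\|\chi\Big(e^{it\Delta_D}f+\int_0^te^{i(t-s)\Delta_D}\chi G(s)ds\Big)\Big\|_{L^2(\R_+;H^{3/2}_D)}
\lesssim\|f\|_{H^1_0}+\|\chi G\|_{L^2(\R_+;H^{1/2}_D)}.\label{smooth}
\end{gather}
\end{theorem}

The Strichartz estimates of \cite{BGT} and Sobolev embedding also give
$\|e^{it\Delta_D}f\|_{L^q([0,1];L^\infty)}\lesssim\|f\|_{H^1_0}$ for every $q<\infty$. As in \cite{BGT}, it follows that \eqref{nls} has a unique global solution in $C(\R;H^1_0)\cap L^p_{loc}(\R;L^\infty)$. This solution depends continuously on $u_0$ and keeps $H^2\cap H^1_0$ regularity.

Set $\Omega_r=\Omega\cap B_r$, where $B_r=\{|x|<r\}$. Our first result has no assumption on the shape of $V$ beyond non-trapping.

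\begin{theorem}\label{main1}
Let $V$ be any non-trapping obstacle and let $p\ge3$.
\begin{enumerate}
\item There is $E_0=E_0(V,p)>0$ such that every solution of \eqref{nls} with $E\le E_0$, whatever its mass, scatters in $H^1_0$ in both time directions, and $\|u\|_{L^a(\R\times\Omega)}\le C(M)$.
\item There are $R_0,\delta_0>0$, depending only on $V$, such that for any solution of \eqref{nls} the following are equivalent:
\begin{enumerate}
\item $u$ scatters in $H^1_0$ as $t\to+\infty$;
\item $u(t)\rightharpoonup0$ weakly in $H^1_0$ as $t\to+\infty$;
\item $\limsup_{t\to+\infty}\big\||u(t)|^{p-1}\big\|_{L^4(\Omega_{R_0})}<\delta_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{rem}
Part (1) is a large data statement, since the $\dot H^{s_c}$ norm is unrestricted. By \eqref{scaling}, it says that outside $\lambda V$ all solutions with $E\le\lambda^{-4/(p-1)}E_0$ scatter. Without an obstacle, the same statement would be equivalent to scattering for all $H^1$ data.
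\end{rem}

We next remove the restriction on the energy for a large class of obstacles. For a real vector field $Z$, let
$$Q_Z(\psi)=\re\int_\Omega\Big(2\sum_{j,k}\partial_jZ_k\,\partial_j\psi\,\partial_k\overline\psi+\overline\psi\,\nabla\psi\cdot\nabla\dv Z\Big)dx,$$
and put
$$h(x)=\frac1{(2+|x|)\log(2+|x|)}.$$

\begin{definition}\label{def}
A smooth vector field $Z$ on $\overline\Omega$ is a \emph{Morawetz field} if
$$|DZ|\lesssim1,\qquad|\nabla\dv Z|\lesssim h,\qquad\inf_\Omega\dv Z>0,$$
and $Q_Z(\psi)\ge0$ for all $\psi\in C_0^\infty(\Omega)$. The obstacle $V$ is \emph{star-shaped along $Z$} if $Z\cdot n\ge0$ on $\partial V$.
\end{definition}

Integration by parts shows that $Q_Z\ge0$ whenever $DZ+DZ^T\ge0$ and $\Delta\dv Z\le0$. The field need not be linear, nor a gradient, nor defined inside $V$.

\begin{theorem}\label{main2}
Let $V$ be a non-trapping obstacle that is star-shaped along a Morawetz field, and let $p\ge3$. Then every solution of \eqref{nls} scatters in $H^1_0$ in both time directions, and $\|u\|_{L^a(\R\times\Omega)}\le C(M,E)$.
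\end{theorem}

The non-trapping condition is automatic if $DZ+DZ^T$ is positive definite on $\overline\Omega$. The choices $Z=x$ and $Z=(x_1,\epsilon x_2)$ therefore recover the scattering theorems of \cite{PV12,AS}, now for all $p\ge3$. Section \ref{geometry} gives further examples: spirals, obstacles that are star-shaped along the Green lines of a convex set, and obstacles for which no nonzero affine field points outward.

\begin{rem}
We do not prove that all solutions scatter outside every non-trapping obstacle, and we do not claim that every such obstacle satisfies the hypothesis of Theorem \ref{main2}. By Theorem \ref{main1}, a counterexample would have to return to a fixed ball at arbitrarily large times, with a size bounded below independently of the data.
\end{rem}

The proof has two steps. In Section \ref{reduction} we show that a solution which is small near $V$ stays close to a solution in the whole plane, so that Theorem \ref{flat} applies. This replaces the interaction Morawetz estimates of \cite{PV12,AS}. Criteria based on local smallness go back to Tao \cite{T} for radial solutions in $\R^3$, and the whole space theorem is also used as an input in \cite{KVZ}.

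In Section \ref{scattering} we prove the smallness near $V$. We start from the tensor product of \cite{PV12} (see also \cite{CHVZ}) and add a one-particle multiplier with a slowly varying coefficient. This multiplier is a general vector field, as in the work of Morawetz \cite{M} and Strauss \cite{St} on linear waves. Its errors near the obstacle have no sign, and we absorb them by a resolvent estimate.

\medskip\noindent\textbf{Notation.}
From now on $V$ is non-trapping, $p\ge3$ and $F(u)=|u|^{p-1}u$. Functions on $\Omega$ are extended by zero, and $e^{it\Delta}$ is the flow in $\R^2$. The letter $A$ denotes a bound for $\sup_t\|u(t)\|_{H^1}$, for instance $(M+2E)^{1/2}$. Constants may depend on $V$ and $p$ unless we say otherwise. We fix $R\ge3$ with $V\subset B_{R-1}$. For $j=0,1,2$ we fix $\chi_j\in C_0^\infty(B_{R+j+1};[0,1])$ equal to $1$ on $B_{R+j}$. Finally, $\phi\in C_0^\infty(B_2;[0,1])$ is radial and equal to $1$ on $B_1$.

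\section{Reduction to the decay near the obstacle}\label{reduction}

\subsection{Linear and nonlinear estimates}
Let $\D G(t)=-i\int_0^te^{i(t-s)\Delta}G(s)ds$, and let $\chi\in C_0^\infty(\R^2)$. In the plane one has the global smoothing estimate
$$\|\chi e^{it\Delta}f\|_{L^2(\R;H^{1/2})}\lesssim\|f\|_{L^2}.$$
At high frequencies this is the usual Kato smoothing. At low frequencies it follows from $\sup_x\|e^{it\Delta}f(x)\|_{L^2_t}\lesssim\|f\|_{L^2}$, which is Plancherel's theorem in $t$. Strichartz estimates, duality and the Christ--Kiselev lemma \cite{CK} then give, on $\R_+$ and for $k=0,1$,
\begin{align}
\|z\|_{L^\infty H^k\cap L^4W^{k,4}}+\|\chi z\|_{L^2H^{k+1/2}}&\lesssim\|f\|_{H^k}+\|G\|_{L^{4/3}W^{k,4/3}},\label{E1}\\
\|\D(\chi G)\|_{L^\infty H^1\cap L^4W^{1,4}}&\lesssim\|G\|_{L^2H^{1/2}},\label{E2}
\end{align}
where $z=e^{it\Delta}f+\D G$.

For a time interval $I$, define
\begin{align*}
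\|u\|_{X(I)}&=\|u\|_{L^\infty_IH^1}+\|\chi_2u\|_{L^2_IH^{3/2}_D}+\|(1-\chi_0)u\|_{L^4_IW^{1,4}},\\
\|G\|_{\N(I)}&=\|\chi_1G\|_{L^2_IH^{1/2}_D}+\|(1-\chi_1)G\|_{L^{4/3}_IW^{1,4/3}}.
\end{align*}
For $0\le s\le2$, smooth cutoffs are bounded on $H^s_D$. Also, the $H^s_D$ and $H^s(\R^2)$ norms are equivalent on functions supported in a fixed compact subset of $\Omega$. Both facts follow by interpolation between $s=0$ and $s=2$, as does $H^{3/2}_D\subset H^{3/2}(\Omega)\subset W^{1,4}(\Omega)$. Sobolev embedding, applied separately to $\chi_0u$ and $(1-\chi_0)u$, gives
\begin{equation}\label{embed}
\|u\|_{L^b(I\times\Omega)}\lesssim_b\|u\|_{X(I)},\qquad4\le b<\infty.
\end{equation}

The next lemma uses the gluing method of \cite{ST,BGT}.

\begin{lemma}\label{linear}
If $i\partial_tu+\Delta_Du=G$ on $I=[0,T]$, then, uniformly in $T$,
$$\|u\|_{X(I)}\lesssim\|u(0)\|_{H^1_0}+\|G\|_{\N(I)}.$$
\end{lemma}
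\begin{proof}
The function $z=\D((1-\chi_1)G)$ is controlled by \eqref{E1}. The difference $y=u-(1-\chi_0)z$ solves
$$i\partial_ty+\Delta_Dy=G_1:=\chi_1G+[\Delta,\chi_0]z,\qquad y(0)=u(0).$$
Here $G_1$ is supported in $B_{R+2}$ and $\|G_1\|_{L^2H^{1/2}_D}\lesssim\|G\|_{\N(I)}$. So \eqref{smooth} bounds $\chi_2y$ in $L^2H^{3/2}_D$. The energy identity
$$\frac d{dt}\|y\|_{H^1}^2=2\im\langle G_1,(1-\Delta_D)(\chi_2y)\rangle\le2\|G_1\|_{H^{1/2}_D}\|\chi_2y\|_{H^{3/2}_D}$$
then bounds $y$ in $L^\infty H^1$. This takes care of the first two terms of $\|u\|_{X(I)}$. For the third, $(1-\chi_0)u$ solves the equation in $\R^2$ with source
$$(1-\chi_1)G+\big((1-\chi_0)\chi_1G-[\Delta,\chi_0]u\big).$$
We apply \eqref{E1} to the data and the first term, and \eqref{E2} to the second term.
\end{proof}

\begin{lemma}\label{persist}
Let $u$ solve \eqref{nls} and assume $\|u\|_{L^a(I\times\Omega)}\le K$. Then
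$$\|u\|_{X(I)}+\|F(u)\|_{\N(I)}\le C(A,K).$$
If $I=[T,+\infty)$, then $u$ scatters as $t\to+\infty$.
\end{lemma}
\begin{proof}
Since $F(u)\in L^1_{loc}H^1_0$, Lemma \ref{linear} and Minkowski's inequality show that $\|u\|_{X(J)}$ is finite for compact $J$. At each time, the Gagliardo--Nirenberg and H\"older inequalities give
\begin{gather*}
\|F(u)\|_{L^2}\lesssim\|u\|_{L^a}^{p-1}\|\nabla u\|_{L^2},\\
\|\chi_1F(u)\|_{H^1}\lesssim\big\||u|^{p-1}\big\|_{L^4}\|\chi_2u\|_{W^{1,4}}\le C(A)\|\chi_2u\|_{H^{3/2}_D}.
\end{gather*}
Near the obstacle we use $\|f\|_{H^{1/2}_D}^2\le\|f\|_{L^2}\|f\|_{H^1}$, and away from it H\"older's inequality. We get
$$\|F(u)\|_{\N(J)}\le C(A)\Big(\|u\|_{L^a(J\times\Omega)}^{(p-1)/2}\|u\|_{X(J)}^{1/2}+\|u\|_{L^a(J\times\Omega)}^{p-1}\|u\|_{X(J)}\Big).$$
By Lemma \ref{linear}, $\|u\|_{X(J)}\le C(A)$ as soon as $\|u\|_{L^a(J\times\Omega)}$ is small in terms of $A$. Dividing $I$ into $C(A,K)$ such intervals proves the bound. Lemma \ref{linear} also gives
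$$\|e^{-it_2\Delta_D}u(t_2)-e^{-it_1\Delta_D}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{\N([t_1,t_2])}.$$
If $I=[T,+\infty)$, the right side tends to zero as $t_1,t_2\to+\infty$.
\end{proof}

\subsection{Comparison with the whole plane}

\begin{proposition}\label{compare}
For every $A$ there are $\eta,K>0$ such that, on any interval $I$,
$$\sup_{t\in I}\|u(t)\|_{L^2(\Omega_{R+1})}\le\eta\quad\Longrightarrow\quad\|u\|_{L^a(I\times\Omega)}\le K.$$
\end{proposition}

Seen from the whole plane, the obstacle acts as a compactly supported source. This source is bounded in $L^2_t$, but need not be small there. The following lemma, proved in Section \ref{sourceproof}, says that the wave it emits is nevertheless small in $L^4_{t,x}$.

\begin{lemma}\label{source}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $g$ be supported in $\R_+\times B_{R+1}$, let $w=\D g$ and let $T>0$. If
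$$\|g\|_{L^2(\R_+;H^{1/2})}+\|w\|_{L^2(\R_+\times B_1)}\le1,\qquad\|g\|_{L^\infty([0,T];H^{-1})}\le\eta,$$
then $\|w\|_{L^4([0,T]\times\R^2)}\le\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{compare}]
We may take $I=[0,T]$. Let $v$ be the solution in $\R^2$ with $v(0)=(1-\chi_0)u(0)$. By Theorem \ref{flat} and Sobolev embedding, $\|v\|_{L^b_{t,x}}\le C(A,b)$ for $4\le b<\infty$. Put $K=C(A,a)+2$. By continuity in $T$, it is enough to assume $\|u\|_{L^a(I\times\Omega)}\le K$ and to prove $\|u-v\|_{L^a(I\times\R^2)}\le1$ for small $\eta$. Below, constants depend on $A$ but not on $T$ or $u$, and $o(1)$ refers to $\eta\to0$ with the same uniformity.

Let $\tilde u=u$ on $I$ and $\tilde u(t)=e^{i(t-T)\Delta_D}u(T)$ for $t>T$. Lemmas \ref{linear} and \ref{persist} give $\|\tilde u\|_{X(\R_+)}\lesssim1$. Set $g=-[\Delta,\chi_0]\tilde u$ for $t\ge0$, and $w=\D g$. Then $\|g\|_{L^2H^{1/2}}\lesssim1$ and $\|g\|_{L^\infty_IH^{-1}}\lesssim\eta$. For $t\ge0$,
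\begin{equation}\label{duhamel}
(1-\chi_0)\tilde u=e^{it\Delta}v(0)+\D\big(1_I(1-\chi_0)F(u)\big)+w.
\end{equation}
The left side vanishes on $B_1$, and
$$\|F(u)\|_{L^{4/3}(I\times\Omega)}\le K^{p-1}\|u\|_{L^4(I\times\Omega)}\lesssim1.$$
So \eqref{E1} with $k=0$ gives $\|w\|_{L^2(\R_+\times B_1)}\lesssim1$. By Lemma \ref{source}, $\|w\|_{L^4(I\times\R^2)}=o(1)$.

On $I$, \eqref{duhamel} can be rewritten as
$$u-v=\chi_0u+w-\D(\chi_0F(u))+\D(F(u)-F(v)).$$
With all norms taken over $I$, we have
$$\|\chi_0u\|_{L^4_{t,x}}^4\lesssim\eta^2\|\chi_0u\|_{L^2H^1}^2\lesssim\eta^2,\qquad
\|\chi_0F(u)\|_{L^{4/3}_{t,x}}\le K^{p-1}\|\chi_0u\|_{L^4_{t,x}}.$$
Thus the first three terms are $o(1)$ in $L^4_{t,x}$. On any subinterval,
$$\|F(u)-F(v)\|_{L^{4/3}_{t,x}}\lesssim\big(\|u\|_{L^a_{t,x}}+\|v\|_{L^a_{t,x}}\big)^{p-1}\|u-v\|_{L^4_{t,x}}.$$
Divide $I$ into $O(1)$ consecutive intervals $I_j$ on which the two $L^a$ norms are small. Then $d_j=\|u-v\|_{L^4(I_j\times\R^2)}$ satisfies $d_j\le o(1)+\frac12\sum_{k\le j}d_k$. By induction, $\|u-v\|_{L^4(I\times\R^2)}=o(1)$. Finally $u-v$ is bounded in $L^{2a}_{t,x}$ by \eqref{embed}, and $4\le a<2a$. Hence $\|u-v\|_{L^a(I\times\R^2)}=o(1)$.
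\end{proof}

\subsection{Proof of Lemma \ref{source}}\label{sourceproof}
For $\varphi\in C_0^\infty(\R^2)$, let $\check\varphi$ be the convolution kernel of $\varphi(D)$. For $\gamma\in L^2(\R)$, set
$$W_\varphi\gamma(t)=-i\int_{-\infty}^t\gamma(s)e^{i(t-s)\Delta}\check\varphi\,ds.$$
Then $w$ is a superposition of waves emitted by point sources:
\begin{equation}\label{super}
\varphi(D)w(t,x)=\int_{B_{R+1}}W_\varphi[g(\cdot,y)](t,x-y)\,dy.
\end{equation}
Write $\hat\gamma(\omega)=\int e^{i\omega t}\gamma(t)dt$. The function $\int_\R\gamma(s)e^{-is\Delta}\check\varphi\,ds$ has spatial Fourier transform $\hat\gamma(|\xi|^2)\varphi(\xi)$. Since the dimension is two, its $L^2$ norm is $\lesssim\|\varphi\|_{L^\infty}\|\gamma\|_{L^2}$. Strichartz's estimate and the Christ--Kiselev lemma give
\begin{equation}\label{W4}
\|W_\varphi\gamma\|_{L^4_{t,x}}\lesssim\|\varphi\|_{L^\infty}\|\gamma\|_{L^2}.
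\end{equation}
For radial $f$ with Fourier support in a fixed annulus, one has $\|e^{it\Delta}f\|_{L^q(\R\times\R^2)}\lesssim\|f\|_{L^2}$ for all $q>10/3$ (Shao \cite{Sh}; see also \cite{GW}). So if $\varphi$ is radial and vanishes near $0$, the same argument gives
\begin{equation}\label{W72}
\|W_\varphi\gamma\|_{L^{7/2}_{t,x}}\le C_\varphi\|\gamma\|_{L^2}.
\end{equation}
Let $N\ge4$, and put $\varphi_0(\xi)=\phi(N\xi)$ and $\varphi_1(\xi)=\phi(\xi/N)-\phi(N\xi)$.

\emph{High frequencies.} By \eqref{E2},
$$\|(1-\phi(D/N))w\|_{L^4_{t,x}}\lesssim N^{-1}\|\nabla w\|_{L^4_{t,x}}\lesssim N^{-1}.$$

\emph{Intermediate frequencies.} By \eqref{super} and \eqref{W72}, $\|\varphi_1(D)w\|_{L^{7/2}_{t,x}}\le C_N$. We also have $\|e^{it\Delta}\check\varphi_1\|_{W^{1,\infty}}\le C_N(1+|t|)^{-1}$, and $g(s)$ is supported in a fixed ball. Hence, for $t\le T$,
$$\|\varphi_1(D)w(t)\|_{L^\infty}\le C_N\int_0^t\frac{\|g(s)\|_{H^{-1}}}{1+t-s}ds\le C_N\|g\|_{L^3([0,T];H^{-1})}\le C_N\eta^{1/3}.$$
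Interpolation gives $\|\varphi_1(D)w\|_{L^4([0,T]\times\R^2)}\le C_N\eta^{1/24}$.

\emph{Low frequencies.} Let $\gamma(t)=\int g(t,y)dy$, so that $\|\gamma\|_{L^2}\lesssim1$. By \eqref{super},
$$\varphi_0(D)w-W_{\varphi_0}\gamma=\int_{B_{R+1}}W_{(e^{-iy\cdot\xi}-1)\varphi_0}[g(\cdot,y)]\,dy,$$
which is $O(N^{-1})$ in $L^4_{t,x}$ by \eqref{W4}.

It remains to estimate $W_{\varphi_0}\gamma$. This is where we use the bound for $w$ on $B_1$. For $\im z>0$, the Fourier--Laplace transforms in time satisfy $\hat w(z)=-(-\Delta-z)^{-1}\hat g(z)$. For $|z|\le1$ and $|x-y|\le R+2$, the kernel of this resolvent is
$$\tfrac i4H^{(1)}_0(\sqrt z\,|x-y|)=-\tfrac1{4\pi}\log|z|+O\big(1+\big|\log|x-y|\big|\big).$$
Therefore
$$\big|\log|z|\big|\,|\hat\gamma(z)|\lesssim\|\hat w(z)\|_{L^2(B_1)}+\|\hat g(z)\|_{L^2}.$$
We square, integrate over $|\re z|\le\frac12$, use Plancherel's theorem and let $\im z\to0$. This yields
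$$\int_{-1/2}^{1/2}(\log|\omega|)^2\,|\hat\gamma(\omega)|^2d\omega\lesssim1.$$
Cutting $\hat\gamma$ at $|\omega|=1/N$, we can write $\gamma=\gamma_1+\Gamma'$ with
$$\|\gamma_1\|_{L^2}\lesssim(\log N)^{-1},\qquad\|\Gamma\|_{H^1(\R)}\lesssim N.$$
By \eqref{W4}, $\gamma_1$ contributes $O((\log N)^{-1})$. For the other part, integration by parts gives
$$W_{\varphi_0}\Gamma'=-i\Gamma(t)\check\varphi_0(x)-iW_{|\xi|^2\varphi_0}\Gamma.$$
Since $\|\check\varphi_0\|_{L^4}\lesssim N^{-3/2}$ and $\||\xi|^2\varphi_0\|_{L^\infty}\lesssim N^{-2}$, this is $O(N^{-1/2})$ in $L^4_{t,x}$.

Altogether, $\|w\|_{L^4([0,T]\times\R^2)}\le C(\log N)^{-1}+C_N\eta^{1/24}$. We choose first $N$ and then $\eta$.\qed

\section{Scattering (Proof of Theorems \ref{main1} and \ref{main2})}\label{scattering}

In this section $\|\cdot\|_{\Omega_r}$ is the norm of $L^2(\Omega_r)$. We will use the Hardy inequality
\begin{equation}\label{hardy}
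\|h\psi\|_{\Omega_r}\le C\|\nabla\psi\|_{\Omega_r},\qquad\psi\in H^1_0(\Omega),\quad r\ge R,
\end{equation}
with $C$ independent of $r$. For $r=R$ it is Poincar\'e's inequality. For $r>R$, multiply $\psi$ by a cutoff that vanishes on $B_{R-1}$ and equals $1$ outside $B_R$. Then apply, in the variable $s=\log(|x|/(R-1))$, the inequality $\int_0^Ss^{-2}|f|^2\le4\int_0^S|f'|^2$, valid when $f(0)=0$.

For each $0<\delta<1$ we also fix $\theta=\theta_\delta\in C_0^\infty(\R^2;[0,1])$ such that
\begin{equation}\label{theta}
\theta=1\text{ on }B_R,\qquad|\nabla\theta|+(1+|x|)|\nabla^2\theta|\le\delta h.
\end{equation}
A fixed cutoff function of $\delta'\log\log(2+|x|)$ has these properties when $\delta'$ is small.

\subsection{Space-time control of the solution}
Let $u\not\equiv0$ solve \eqref{nls} and let $U(t,x,y)=u(t,x)u(t,y)$. For a parameter $L\ge1$, set
\begin{gather*}
\ell(x,y)=\sqrt{L^2+|x|^2+|y|^2},\qquad\ell_0(y)=\ell(0,y),\\
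m(t)=\int_\Omega\frac{|u(t,y)|^2}{\ell_0(y)}dy,\qquad\HH(t)=\iint_{\Omega\times\Omega}\Hess\ell\,(\nabla U,\nabla\overline U)\,dxdy.
\end{gather*}
The next proposition is proved in Section \ref{morproof}.

\begin{proposition}\label{morawetz}
Let $r\ge R$ and $0<\delta\le\frac12$. Let $Y$ be a smooth vector field on $\overline\Omega$, vanishing outside $B_r$, with $(x+Y)\cdot n>0$ on $\partial\Omega$. If $L$ is large enough in terms of $r,\delta,Y$, then at all times
\begin{equation}\label{lower}
(2-\delta)\,m\|\nabla u\|_{\Omega_r}^2\le\HH,\qquad|(\sqrt m)'|^2\|u\|_{\Omega_r}^2\le L^{-2}\HH.
\end{equation}
Moreover, on every compact interval $I$,
\begin{equation}\label{mor}
\int_I\Big((1-\delta)\HH+mQ_Y(u)+\frac{p-1}{p+1}\,m\int_{\Omega_r}(2-\delta+\dv Y)|u|^{p+1}dx\Big)dt\le4A^4.
\end{equation}
\end{proposition}

A bound on the integral of $\HH$ is enough for scattering, by Lemma \ref{persist} and the following lemma.

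\begin{lemma}\label{enough}
Assume that \eqref{lower} holds with some $r\ge R+1$, and that $\int_I\HH\,dt\le K$ on some interval $I$. Then $\|u\|_{L^a(I\times\Omega)}\le C(A,K,L)$.
\end{lemma}
\begin{proof}
By \eqref{lower} and \eqref{hardy}, $\int_I\|u\|_{\Omega_{R+1}}^4dt\le C(L)K$. The equation gives
$$\|u(t)-u(s)\|_{L^2}^2\le2A\|u(t)-u(s)\|_{H^{-1}(\Omega)}\le C(A)|t-s|.$$
Let $\eta$ be given by Proposition \ref{compare}. Divide $I$ into unit intervals and at most two shorter ones. Any unit interval on which $\|u\|_{\Omega_{R+1}}$ somewhere exceeds $\eta$ contributes at least $c(A)>0$ to the integral above. So there are at most $C(A,K,L)$ of them. On these, and on the shorter intervals, Sobolev embedding bounds the $L^a$ norm. The rest of $I$ consists of at most $C(A,K,L)$ intervals to which Proposition \ref{compare} applies.
\end{proof}

\subsection{The case of general non-trapping obstacles}

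\begin{proposition}\label{key}
There are $R_0\ge R+1$, $\delta_0>0$ and $L_0\ge1$, depending only on $V$, with the following property. Let
$$\B=\big\{t\in\R:\ \big\||u(t)|^{p-1}\big\|_{L^4(\Omega_{R_0})}>\delta_0\big\}.$$
For $L\ge L_0$, \eqref{lower} holds with $r=R_0$ and $\delta=\frac12$, and on every compact interval $I$,
\begin{equation}\label{keyest}
\int_I\HH\,dt\le C(A)\Big(1+\int_{I\cap\B}m\,dt\Big),
\end{equation}
where $C(A)$ is independent of $L$ and $I$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{main1}}
By \eqref{hardy} and Sobolev embedding,
$$\big\||u|^{p-1}\big\|_{L^4(\Omega_{R_0})}\lesssim\|\nabla u\|_{L^2}^{p-1}\lesssim E^{(p-1)/2},$$
with a constant that does not involve the mass. So $\B$ is empty when $E\le E_0(V,p)$. Part (1) follows from \eqref{keyest}, Lemmas \ref{enough} and \ref{persist}, and time reversal.

If (c) holds, then $\B$ does not meet some half-line $[T,+\infty)$, and the same argument gives (a). Next let $f\in H^1_0$ and $\chi\in C_0^\infty(\R^2)$. The function $\|\chi e^{it\Delta_D}f\|_{L^2}$ is uniformly continuous, and square integrable by \eqref{smooth}, so it tends to zero. Hence (a) implies (b). Finally, (b) implies (c) by the Rellich--Kondrachov theorem.\qed

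\subsubsection{Proof of Proposition \ref{key}}
We first show that a solution of the Helmholtz equation, at any frequency, has only a small part of its energy near $V$.

\begin{lemma}\label{helm}
For every $\varepsilon>0$ there are $R_0\ge R+1$ and $C$ such that
$$\|\nabla\psi\|_{\Omega_R}^2\le\varepsilon\|\nabla\psi\|_{\Omega_{R_0}}^2+C\|f\|_{\Omega_{R_0}}^2$$
whenever $\omega\in\R$, $\psi\in H^1_0(\Omega)$ and $f=(\Delta+\omega)\psi\in L^2(\Omega)$.
\end{lemma}
\begin{proof}
Take $\theta$ as in \eqref{theta}, with support in $B_{r_1}$. Testing the equation against $\theta^2\overline\psi$ gives
$$\|\nabla(\theta\psi)\|_{L^2}^2=\|\psi\nabla\theta\|_{L^2}^2+\omega\|\theta\psi\|_{L^2}^2-\re\int\theta^2f\overline\psi.$$
Let $\omega_0>0$. For $\omega\le\omega_0$, \eqref{hardy} yields
$$\|\nabla\psi\|_{\Omega_R}^2\le\big(C\delta^2+C(r_1)\omega_0\big)\|\nabla\psi\|_{\Omega_{r_1}}^2+C(r_1)\|f\|_{\Omega_{r_1}}\|\nabla\psi\|_{\Omega_{r_1}}.$$
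Choosing $\delta$ and then $\omega_0$ small settles these frequencies, for any $R_0\ge r_1$.

Now let $\omega\ge\omega_0$ and $z=(\sqrt\omega+i\tau)^2$, with $\tau>0$ small. Given $G$, let $\psi_0=(-\Delta-z)^{-1}G$ in $\R^2$. Agmon's estimate \cite[Appendix A]{Ag} says that
$$\big\|\langle x\rangle^{-3/4}(|\psi_0|+|\nabla\psi_0|)\big\|_{L^2}\le C(\omega_0)\|\langle x\rangle^{3/4}G\|_{L^2}.$$
We combine it with \eqref{res} through the identity
$$(-\Delta_D-z)^{-1}G=(1-\chi_0)\psi_0+(-\Delta_D-z)^{-1}\big(\chi_0G-[\Delta,\chi_0]\psi_0\big),$$
and obtain
$$\|\nabla(-\Delta_D-z)^{-1}G\|_{\Omega_R}\le C(\omega_0)\|\langle x\rangle^{3/4}G\|_{L^2}.$$
Take $G=(-\Delta_D-z)(\phi(x/r)\psi)$ with $r\ge R$, and let $\tau\to0$. Using \eqref{hardy} in the second line,
\begin{align*}
\|\nabla\psi\|_{\Omega_R}&\le C(\omega_0)r^{3/4}\big(\|f\|_{\Omega_{2r}}+r^{-1}\|\nabla\psi\|_{\Omega_{2r}}+r^{-2}\|\psi\|_{\Omega_{2r}}\big)\\
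&\le C(\omega_0)\big(r^{3/4}\|f\|_{\Omega_{2r}}+r^{-1/4}\log r\,\|\nabla\psi\|_{\Omega_{2r}}\big).
\end{align*}
We take $r$ large and $R_0=\max(r_1,2r)$.
\end{proof}

Fix a smooth field $Y$, supported in $B_R$, with $Y=n-x$ on $\partial\Omega$. By the H\"older, Sobolev and Poincar\'e inequalities, there is $C_0=C_0(V)$ such that
$$|Q_Y(u)|+\int|\dv Y|\,|u|^{p+1}\le C_0\|\nabla u\|_{\Omega_R}^2\qquad\text{if }\big\||u|^{p-1}\big\|_{L^4(\Omega_R)}\le1.$$
At all times the left side is at most $C(A)$.

Let $R_0$ be given by Lemma \ref{helm} with $\varepsilon=1/(8C_0)$, and let $\delta_0\le1$. For large $L$, Proposition \ref{morawetz} with $r=R_0$ and $\delta=\frac12$ gives
\begin{equation}\label{step1}
\frac12\int_I\HH\le C_0\int_Im\|\nabla u\|_{\Omega_R}^2+C(A)\Big(1+\int_{I\cap\B}m\Big).
\end{equation}

To absorb the first term on the right, let $\beta(t)=\max(0,1-\operatorname{dist}(t,I))$ and $\Psi=\beta\sqrt m\,u$. Then
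$$(i\partial_t+\Delta)\Psi=G:=\beta\sqrt m\,F(u)+i(\beta\sqrt m)'u\ \in L^2(\R\times\Omega).$$
We apply Lemma \ref{helm} to the Fourier transform of $\Psi$ in time. By Plancherel's theorem,
$$\int_\R\|\nabla\Psi\|_{\Omega_R}^2\le\varepsilon\int_\R\|\nabla\Psi\|_{\Omega_{R_0}}^2+C\int_\R\|G\|_{\Omega_{R_0}}^2.$$
We have $m\le A^2$, and $|(\sqrt m)'|\le A$ by \eqref{mprime} below. So the times outside $I$ contribute at most $C(A)$. For $t\in\B$ we use $\|F(u)\|_{L^2}\le C(A)$. For $t\notin\B$ we use
$$\|F(u)\|_{\Omega_{R_0}}\le\delta_0\|u\|_{L^4(\Omega_{R_0})}\le C\delta_0\|\nabla u\|_{\Omega_{R_0}}.$$
Together with \eqref{lower}, these bounds give, with $C_1=C_1(V)$,
$$\int_Im\|\nabla u\|_{\Omega_R}^2\le\big(\varepsilon+C_1\delta_0^2+C_1L^{-2}\big)\int_I\HH+C(A)\Big(1+\int_{I\cap\B}m\Big).$$
Choose $\delta_0$ small and $L_0$ large, so that the coefficient of $\int_I\HH$ is at most $1/(4C_0)$. This integral is finite because $I$ is compact. Substituting in \eqref{step1} proves \eqref{keyest}.\qed

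\subsection{The case of obstacles star-shaped along a Morawetz field}

\subsubsection{Geometry of the obstacle}\label{geometry}
Suppose that $Z\cdot n\ge0$ and that $DZ+DZ^T$ is positive definite on $\overline\Omega$. Along a generalized ray $x(s)$ of unit speed, $\ddot x$ is $n$ times a nonnegative measure carried by the times of contact with $\partial\Omega$. So while the ray stays in a given ball, the bounded quantity $\dot x\cdot Z(x)$ increases at a rate bounded below. Thus $V$ is non-trapping, and Theorem \ref{main2} applies to each of the following families.

\smallskip
\emph{Affine fields.} If $B+B^T>0$, then $Z=Bx+b$ is a Morawetz field. The matrix $B=\operatorname{diag}(1,\epsilon)$ gives \eqref{AS}, with equality now allowed.

In complex notation, $Z=(1+i\alpha)x$ is such a field for every $\alpha\in\R$. It is the push-forward of the field $x$ by the map $re^{i\vartheta}\mapsto re^{i(\vartheta+\alpha\log r)}$. So we may take for $V$ the image under this map of any obstacle that is star-shaped about an interior point placed at $0$. A non-circular ellipse centered at $0$ gives a two-armed spiral, with as many turns as we like.

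\smallskip
\emph{Holomorphic fields.} Let $V_0$ be a compact convex set, not a point, contained in the interior of $V$. Let $\Phi$ map $\{|\zeta|>1\}$ conformally onto $\mathbb C\setminus V_0$, fixing infinity, and define $Z(\Phi(\zeta))=\zeta\Phi'(\zeta)$. Then
$$Z'(\Phi(\zeta))=1+\zeta\Phi''(\zeta)/\Phi'(\zeta).$$
This function has positive real part, by the classical characterization of convex maps. It is holomorphic at infinity, with value $1$ there. Since $DZ+DZ^T=2(\re Z')\,\mathrm{Id}$ and $\dv Z=2\re Z'$ is harmonic, $Z$ is a Morawetz field. The condition $Z\cdot n\ge0$ says that the Green function of $\mathbb C\setminus V_0$ with pole at infinity has nonnegative normal derivative on $\partial V$.

\smallskip
\emph{Bent obstacles.} Let $V_0$ be star-shaped about $0$, and let $\mu$ be a smooth function with $\sup|s\mu''(s)|<2$. Then $V=\{(x_1,x_2+\mu(x_1)):x\in V_0\}$ is star-shaped along
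$$Z=\big(x_1,\ x_2-\mu(x_1)+x_1\mu'(x_1)\big).$$
This is a Morawetz field, because $DZ$ is bounded, $\dv Z=2$ and $DZ+DZ^T>0$.

The last family is not covered by affine fields. Take a small nonzero $\mu\in C_0^\infty(1,2)$ and $V_0=\{x_1^2/9+k^2x_2^2\le1\}$. Suppose that, for arbitrarily large $k$, some nonzero affine field has nonnegative normal component on $\partial V$. Its backward flow preserves $V$. Normalizing and letting $k\to\infty$, we get a nonzero affine field tangent to the graph of $\mu$ over $(-3,3)$. Its second component vanishes on a segment of the $x_1$-axis and at a point of the graph where $|\mu|$ is maximal, so it is zero. Its first component then vanishes at the points of the graph where $\mu'\ne0$. These points are not collinear, so the field is zero, a contradiction.

\subsubsection{Proof of Theorem \ref{main2}}
We use $Z$ to control the last term of \eqref{keyest}. Let $\tilde n$ be a smooth extension of $n$ supported in $B_R$, and let $Z_0=Z-x$. For small $\delta$, with $\theta=\theta_\delta$, put
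$$Y=\theta^2Z_0+\delta\tilde n.$$
Choose $r\ge R_0$ so that $\theta$ is supported in $B_r$. On $\partial\Omega$ we have $(x+Y)\cdot n=Z\cdot n+\delta>0$.

In what follows, constants do not depend on $\delta$, $r$ or $L$. Since $|Z_0|\lesssim1+|x|$, \eqref{theta} gives
$$DY=\theta^2DZ_0+O(\delta),\qquad\nabla\dv Y=\theta^2\nabla\dv Z_0+O(\delta h).$$
Recall also that $|DZ_0|\lesssim1$ and $|\nabla\dv Z_0|\lesssim h$. Expanding $\nabla(\theta u)$ and using \eqref{hardy}, we find
$$|Q_Y(u)-Q_{Z_0}(\theta u)|\lesssim\delta\int_{\Omega_r}\big(|\nabla u|^2+h^2|u|^2\big)\lesssim\delta\|\nabla u\|_{\Omega_r}^2.$$
Now $Q_{Z_0}(\theta u)=Q_Z(\theta u)-2\|\nabla(\theta u)\|_{L^2}^2$, and $Q_Z(\theta u)\ge0$ by density. Hence
$$Q_Y(u)\ge-(2+C\delta)\|\nabla u\|_{\Omega_r}^2.$$
For small $\delta$ we also have
$$2-\delta+\dv Y\ge\theta^2\dv Z+2(1-\theta^2)-C\delta\ge c>0.$$
Take $L\ge L_0$ large enough for Proposition \ref{morawetz}. By \eqref{lower}, $(1-\delta)\HH+mQ_Y(u)\ge-C\delta\HH$. So \eqref{mor} gives
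$$\int_Im\int_{\Omega_{R_0}}|u|^{p+1}dx\,dt\lesssim\delta\int_I\HH+A^4.$$
We interpolate $L^{4(p-1)}$ between $L^{p+1}$ and $L^{8(p-1)}$, and bound the last norm by $CA$. This shows that $\int_{\Omega_{R_0}}|u|^{p+1}\ge c(A)>0$ for $t\in\B$. Therefore
$$\int_{I\cap\B}m\le C(A)\Big(1+\delta\int_I\HH\Big).$$
We insert this in \eqref{keyest} and choose $\delta$ small in terms of $A$. This fixes $r$ and $L$ in terms of $A$, and gives $\int_\R\HH\,dt\le C(A)$. Lemmas \ref{enough} and \ref{persist} finish the proof.\qed

\subsection{Proof of Proposition \ref{morawetz}}\label{morproof}
Let $\sigma=2r^2/L^2$, which is small. For $|x|\le r$ we have
\begin{equation}\label{ll0}
\ell_0(y)\le\ell(x,y)\le(1+\sigma)\ell_0(y).
\end{equation}
For $\Xi=(\xi,\zeta)\in\mathbb C^2\times\mathbb C^2$,
\begin{equation}\label{hess}
\Hess\ell\,(\Xi,\overline\Xi)=\frac{|\Xi|^2}\ell-\frac{|x\cdot\xi+y\cdot\zeta|^2}{\ell^3}\ge\frac{L^2}{\ell^3}|\Xi|^2.
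\end{equation}
Let $\alpha(x)=\sigma$ for $|x|\le r$ and $\alpha(x)=1$ otherwise. Then $|x|^2/\alpha(x)+|y|^2/\alpha(y)\le\ell^2$, so the Cauchy--Schwarz inequality gives
$$|x\cdot\xi+y\cdot\zeta|^2\le\ell^2\big(\alpha(x)|\xi|^2+\alpha(y)|\zeta|^2\big).$$
It follows that
$$\Hess\ell\,(\Xi,\overline\Xi)\ge\frac{1-\sigma}\ell\big(1_{|x|\le r}|\xi|^2+1_{|y|\le r}|\zeta|^2\big).$$
By \eqref{ll0} and symmetry, $\HH\ge2\frac{1-\sigma}{1+\sigma}m\|\nabla u\|_{\Omega_r}^2$. This is the first inequality of \eqref{lower}.

Let $J=\im(\overline u\nabla u)$, so that $\partial_t|u|^2=-2\dv J$. Then $|m'|\le2\int\ell_0^{-2}|u||\nabla u|$, and hence
\begin{equation}\label{mprime}
|(\sqrt m)'|^2\le\int_\Omega\ell_0^{-3}|\nabla u|^2dy.
\end{equation}
On the other hand, \eqref{hess} and \eqref{ll0} give
$$\HH\ge2(1+\sigma)^{-3}L^2\|u\|_{\Omega_r}^2\int_\Omega\ell_0^{-3}|\nabla u|^2dy.$$
This proves the second inequality of \eqref{lower}.

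To prove \eqref{mor} we may assume $u_0\in H^2\cap H^1_0$, by continuous dependence. Let $P$ be a smooth field, bounded together with its derivatives. The equation and Rellich's identity give
\begin{align}
\frac d{dt}\int_\Omega P\cdot J&=\re\int_\Omega\big(\overline{F(u)}-\Delta\overline u\big)(2P\cdot\nabla u+u\dv P)\notag\\
&=Q_P(u)+\frac{p-1}{p+1}\int_\Omega\dv P\,|u|^{p+1}+\int_{\partial\Omega}P\cdot n\,|\partial_nu|^2.\label{one}
\end{align}
We consider $\mathcal M=\mathcal M_1+\mathcal M_2$, where
$$\mathcal M_1=\iint\nabla_x\ell\cdot J(x)\,|u(y)|^2dxdy,\qquad\mathcal M_2=m\int Y\cdot J\,dx.$$
If $L\ge\|Y\|_{L^\infty}$, then $|\mathcal M|\le2A^4$.

We differentiate $\mathcal M_1$ using \eqref{one} with $P=\nabla_x\ell(\cdot,y)$. The derivative of $|u(y)|^2$ produces the term $2\iint\sum_{j,k}\partial_{x_j}\partial_{y_k}\ell\,J_j(x)J_k(y)$. To compare it with $\HH$, we use
$$\re\big(\partial_{x_j}U\,\partial_{y_k}\overline U\big)=J_j(x)J_k(y)+\tfrac14\,\partial_j|u|^2(x)\,\partial_k|u|^2(y).$$
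After integrating by parts and symmetrizing in $x$ and $y$, we obtain
\begin{align*}
\mathcal M_1'={}&\HH-\frac14\iint\Delta^2_{x,y}\ell\,|U|^2+\frac{p-1}{p+1}\iint\Delta_x\ell\,|u(x)|^{p+1}|u(y)|^2\\
&+\int_\Omega\int_{\partial\Omega}\frac{x\cdot n}{\ell}\,|\partial_nu(x)|^2|u(y)|^2\,dS_x\,dy.
\end{align*}
By \eqref{one} with $P=Y$,
$$\mathcal M_2'=mQ_Y(u)+\frac{p-1}{p+1}\,m\int\dv Y\,|u|^{p+1}+m\int_{\partial\Omega}Y\cdot n\,|\partial_nu|^2+m'\int Y\cdot J.$$

We now examine the terms. The bilaplacian has the good sign:
$$\Delta_{x,y}^2\ell=-3\ell^{-3}-6L^2\ell^{-5}-15L^4\ell^{-7}<0.$$
The two boundary terms together carry the weight
$$\frac{x\cdot n}\ell+\frac{Y\cdot n}{\ell_0}\ge\frac{(x+Y)\cdot n-R\sigma}{\ell_0},$$
which is positive for large $L$. Next, $\Delta_x\ell=2\ell^{-1}-|x|^2\ell^{-3}$ is positive everywhere. By \eqref{ll0} it is at least $(2-\delta)/\ell_0$ for $|x|\le r$ and large $L$. Finally, \eqref{lower} gives, for large $L$,
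$$\Big|m'\int Y\cdot J\Big|\le2\|Y\|_{L^\infty}\,|(\sqrt m)'|\,\|u\|_{\Omega_r}\,\sqrt m\,\|\nabla u\|_{\Omega_r}\le\frac{2\|Y\|_{L^\infty}}L\HH\le\delta\HH.$$
So $\mathcal M'$ is at least the integrand of \eqref{mor}. Integrating over $I$ completes the proof.\qed

\end{document}
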